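\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title[Radial Stefan problem with surface tension]{Radial Stefan problem with surface tension: a short construction of physical solutions in all dimensions}
\author{Claude}
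\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nadtochiy and Shkolnikov that the radially symmetric Stefan problem with surface tension has a global physical solution. The radius of the solid is constructed through its completed graph, a continuous curve in which jumps are vertical segments. A first piece of the curve comes from a fixed point theorem. The rest is a limit of staircases that step down when the system has excess energy and let time run otherwise. The energy balance and the upper bound on the jumps can be read off from this rule. We prove the matching lower bound in every dimension, which removes the restriction $d\ge3$ from the theorem.
\end{abstract}

\maketitle

\section{Introduction}

The Stefan problem with surface tension models a solid surrounded by its melt, with a temperature at the interface that is lowered in proportion to the mean curvature (see \cite{Vis} for background). \textsc{Meirmanov} showed in \cite{Mei} that classical solutions can break down in finite time, even when the solid is a ball. Global weak solutions were constructed by \textsc{Luckhaus} in \cite{Luc}, but they need not be unique. For radially symmetric data, \textsc{Nadtochiy} \& \textsc{Shkolnikov} proposed in \cite{NS} a more restrictive notion of solution, which prescribes the size of each jump of the radius, and proved global existence. Their jump condition descends from the one used for mean field particle systems and for the one-dimensional supercooled Stefan problem (see \cite{DIRT}, \cite{HLS}, \cite{DNS}). Later work treats uniqueness for a three-dimensional variant, under further assumptions on the data (see \cite{GNS1}), and the description of jumps without symmetry (see \cite{GNS2}). The purpose of this paper is to give a simpler proof of the existence theorem in \cite{NS}.

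\medskip

Fix a dimension $d\ge1$ and a parameter $\gamma>0$, and put $H(x):=\gamma/x$. Suppose that at time $t$ the solid is the centered ball of radius $\Lambda_t$, and that the temperature at distance $x$ from the origin is $u(t,x)$ degrees below the freezing point of a flat interface. The classical equations are
\begin{equation}\label{classical}
\begin{split}
&\partial_t u=\frac12\partial_{xx}u+\frac{d-1}{2x}\,\partial_xu,\quad x\neq\Lambda_t,\\
&u(t,\Lambda_t)=H(\Lambda_t),\qquad \Lambda'_t=\frac12\partial_xu(t,\Lambda_t+)-\frac12\partial_xu(t,\Lambda_t-).
\end{split}
\end{equation}
We recall their formulation in \cite{NS}. Write $\RR_+:=[0,\infty)$, $\nu(\dd x):=x^{d-1}\,\dd x$ and $V(r):=r^d/d$, and let $\inf\emptyset:=\infty$. The data are a radius $\Lambda_{0-}$ and a function $u(0-,\cdot)=u_0$. Given a c\`adl\`ag $\Lambda\!:\RR_+\to\RR_+$, set $\Lambda_t:=\Lambda_{0-}$ for $t\in[-1,0)$, $\zeta:=\inf\{t\ge0:\Lambda_t=0\}$, and
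\begin{equation}\label{FK}
\begin{split}
&u(t,x):=\E^x\big[\bone_{\{\tau\le t\}}\,H(R_\tau)+\bone_{\{\tau>t\}}\,u_0(R_t)\big],\\
&\tau:=\inf\{q\in[0,t+1]:\,(R_q-\Lambda_{t-q})(x-\Lambda_t)\le0\},
\end{split}
\end{equation}
where $R$ is a $d$-dimensional Bessel process with $R_0=x$. Then $\Lambda$ is a \textit{probabilistic solution} of \eqref{classical} if it obeys the energy balance
\begin{equation}\label{growth}
V(\Lambda_t)-V(\Lambda_{0-})=\int_{\RR_+}u_0(x)\,\nu(\dd x)-\int_{\RR_+}u(t,x)\,\nu(\dd x),\quad t\in[0,\zeta).
\end{equation}
This balance leaves the jumps of $\Lambda$ undetermined. A probabilistic solution without upward jumps is \textit{physical} if each of its jumps has the size $\Lambda_{t-}-\Lambda_t=y_t$, where
\begin{equation}\label{phys}
y_t:=\inf\bigg\{y\in(0,\Lambda_{t-}]:\,\int_{\Lambda_{t-}-y}^{\Lambda_{t-}}u(t-,x)\,\nu(\dd x)>\int_{\Lambda_{t-}-y}^{\Lambda_{t-}}\big(H(x)-1\big)\,\nu(\dd x)\bigg\}.
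\end{equation}
Here, $u(t-,x):=\lim_{s\uparrow t}u(s,x)$ for $t>0$. We show along the way that this limit exists for almost every $x$ whenever it is needed.

\medskip

The following assumption is in force in the whole paper.

\begin{ass}\label{ass}
The radius $\Lambda_{0-}$ is positive. The function $u_0\!:\RR_+\to[0,c]$ is continuous and $\nu$-integrable, where $c\in(0,1)$ is a constant.
\end{ass}

\begin{theorem}\label{thm}
For every $d\ge1$ and $\gamma>0$, there is a c\`adl\`ag function $\Lambda\!:\RR_+\to\RR_+$ with $\Lambda_t\le\Lambda_{t-}$ for all $t\ge0$ such that
\begin{enumerate}[(i)]
\item $\Lambda$ satisfies \eqref{growth}, with $u$ given by \eqref{FK};
\item $\Lambda_{t-}-\Lambda_t\le y_t$ for all finite $t\in[0,\zeta]$;
\item $\Lambda_{t-}-\Lambda_t=y_t$ for all $t\in[0,\zeta)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let us relate the statement and the proof to earlier work.
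\begin{enumerate}[(a)]
\item Restricting to a finite time horizon gives \cite[Theorem 1.2]{NS}. That theorem assumes in addition that $u_0$ has unit mass and decays exponentially, and it asserts (iii) for $d\ge3$ only. The extension to $d=1,2$ was anticipated in \cite[Remark 1.3(h)]{NS}.
\item The proof in \cite{NS} is based on an implicit Euler scheme. It involves a particle representation of the scheme, derived from identities for Bessel local times, compactness in the M1 topology, and a series of estimates that carry the bound (ii) from the scheme to its limit points. We need none of these, and we use no result of \cite{NS}. On the other hand, we do not recover the additional results of \cite{NS} on the Euler scheme and on the jumps of solutions other than the constructed one.
\item Three ideas are taken from \cite{NS}. These are the splitting of the evolution into a H\"older continuous and a monotone phase, the formula \eqref{increment} for the increments of the energy, and the integration along rays for a fixed Brownian path in the lower bound (for a one-dimensional precursor of the latter, see \cite{HLS}).
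\item Parametrized completed graphs are the basis of Skorokhod's M1 topology (see \cite{Whi}). Treating such a graph as the unknown, and stopping the clock while the state is out of equilibrium, is a device from the theory of rate-independent systems (see \cite{EM}, \cite{MRS}). Our staircases adapt it to \eqref{growth}.
\end{enumerate}
\end{remark}

We proceed as follows. In Section \ref{se:2}, we define the temperature along a continuous space-time curve and show that it is stable under uniform convergence of curves. In Section \ref{se:3}, we construct a suitable curve and obtain a probabilistic solution from it. Section \ref{se:4} deals with the jumps: the upper bound is proved in Subsection \ref{se:upper} and the lower bound in Subsection \ref{se:lower}.

\section{Temperature along a curve: definition and stability}\label{se:2}

Let $B$ be a standard Brownian motion in $\RR^d$, so that $|z+B|$ is a Bessel process started from $|z|$. We write $\cB(y,r)$ for the open ball with center $y$ and radius $r$, and $m$ for the multiple of the Lebesgue measure on $\RR^d$ such that $\int f(|z|)\,m(\dd z)=\int f\,\dd\nu$. Thus, $m(\cB(y,r))=V(r)$.

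\begin{definition}\label{def:curve}
A \textit{curve} is a continuous map $p=(\st,\lambda)$ from an interval $[0,L]$ or $[0,L)$ to $\RR_+\times(0,\infty)$ such that $\st$ is non-decreasing and $p(0)=(0,\Lambda_{0-})$. For a parameter value $\theta$ and a point $z\in\RR^d$, let
\[
X_\alpha:=z+B_{\st(\theta)-\st(\alpha)},\quad\alpha\in[0,\theta],\qquad \alpha^*:=\max\{\alpha\in[0,\theta]:\,|X_\alpha|=\lambda(\alpha)\},
\]
with $\max\emptyset:=-\infty$. The \textit{temperature}, the \textit{energy} and the \textit{excess energy} at $\theta$ are
\begin{align}
&U_\theta(|z|):=\E\big[\bone_{\{\alpha^*\ge0\}}\,H(\lambda(\alpha^*))+\bone_{\{\alpha^*<0\}}\,u_0(|X_0|)\big],\label{U}\\
&\cE(\theta):=\int_{\RR_+}U_\theta\,\dd\nu,\qquad D(\theta):=\cE(\theta)-\cE(0)+V(\lambda(\theta))-V(\Lambda_{0-}).\nonumber
\end{align}
\end{definition}

These quantities depend only on $p|_{[0,\theta]}$. We have $U_0=u_0$ away from the point $\Lambda_{0-}$, and
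\begin{equation}\label{maxprinciple}
0\le U_\theta\le c\vee\max_{[0,\theta]}H(\lambda).
\end{equation}
For $\beta\in[0,\theta]$, consider the random set $A:=\{z\in\RR^d:\alpha^*\ge\beta\}$, and let $S$ be the maximum of $|B|$ on $[0,\st(\theta)-\st(\beta)]$. Every $z\in A$ satisfies $\min_{[\beta,\theta]}\lambda-S\le|z|\le\max_{[\beta,\theta]}\lambda+S$, whence
\begin{equation}\label{annulus}
m(A)\le\max_{[\beta,\theta]}V(\lambda)-\min_{[\beta,\theta]}V(\lambda)+2S\Big(\max_{[\beta,\theta]}\lambda+S\Big)^{d-1}.
\end{equation}
The Markov property of $B$ at time $\st(\theta)-\st(\beta)$ gives
\[
U_\theta(|z|)=\E\big[\bone_A(z)\,H(\lambda(\alpha^*))+\bone_{A^c}(z)\,U_\beta(|X_\beta|)\big].
\]
For each Brownian path, $z\mapsto X_\beta$ is a translation, so $\int U_\beta(|X_\beta|)\,m(\dd z)=\cE(\beta)$. Integrating over $z$, first with $\beta=0$ to see that $\cE$ is finite, we obtain
\begin{equation}\label{increment}
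\cE(\theta)-\cE(\beta)=\E\bigg[\int_A\Big(H(\lambda(\alpha^*))-U_\beta(|X_\beta|)\Big)\,m(\dd z)\bigg].
\end{equation}

\smallskip

The main result of this section justifies all the passages to the limit in our construction.

\begin{proposition}\label{prop:stable}
Let $p,p_1,p_2,\ldots$ be curves on $[0,L]$ with $p_n\to p$ uniformly, and let $U^n$, $\cE^n$, $D^n$ correspond to $p_n$. If $\theta_n\to\theta$, then $\cE^n(\theta_n)\to\cE(\theta)$, and $U^n_{\theta_n}\to U_\theta$ outside of a Lebesgue null set that depends only on $p$ and $\theta$. In particular, $D$ is continuous and $D^n\to D$ uniformly on $[0,L]$.
\end{proposition}

The issue is to exclude paths that touch the curve without crossing it. In \cite{NS}, this is done with the help of \cite{ABPR}. As we only need almost every starting point, a deterministic lemma is enough.

\begin{lemma}\label{le:null}
Let $y\!:J\to\RR^d$ and $r\!:J\to(0,\infty)$ be continuous on a compact interval $J$, and let $F(z,\alpha):=|z-y(\alpha)|-r(\alpha)$. Then $\{z:\max_JF(z,\cdot)=0\}$ and $\{z:\min_JF(z,\cdot)=0\}$ are Lebesgue null sets.
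\end{lemma}

\noindent\textbf{Proof.} Both sets are closed. Take a point $z$ in one of them and an $\alpha$ with $F(z,\alpha)=0$, so that $z$ is on the boundary of $\cB(y(\alpha),r(\alpha))$. The first set lies in the closure of this ball, and the second set lies in the complement of this ball. Hence, $z$ is not a density point of its set. The claim follows from the Lebesgue Density Theorem. \qed

\medskip

\noindent\textbf{Proof of Proposition \ref{prop:stable}.} Replacing $p_n$ by $\alpha\mapsto p_n(\theta_n\alpha)$ and $p$ by $\alpha\mapsto p(\theta\alpha)$, we may assume that $\theta_n=\theta=L=1$. Fix a Brownian path. The continuous function $F(z,\alpha):=|X_\alpha|-\lambda(\alpha)$ is the uniform limit of its analogues for $p_n$, and for $\beta\in[0,1]$,
\[
\alpha^*\ge\beta\quad\Longleftrightarrow\quad\min_{[\beta,1]}F(z,\cdot)\le0\le\max_{[\beta,1]}F(z,\cdot).
\]
By Lemma \ref{le:null}, for almost every $z$ this minimum and this maximum are non-zero for all rational $\beta\in[0,1]$. For such $z$ and $\beta$, the statements $\alpha^*_n\ge\beta$ and $\alpha^*\ge\beta$ are equivalent once $n$ is large. So, either $\alpha^*_n=\alpha^*=-\infty$ for all large $n$, or $\alpha^*_n\to\alpha^*\in[0,1]$.

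Since $H$ and $u_0$ are continuous, the integrand in \eqref{U} converges for almost every pair $(z,B)$, with an exceptional set determined by $p$. So does the integrand in \eqref{increment} for $\beta=0$, in which $U_0$ can be replaced by $u_0$. Both integrands are bounded uniformly in $n$. The second one vanishes for $|z|>C+\max_{[0,C]}|B|$, where $C$ is a bound on all $\st_n$ and $\lambda_n$. We conclude by Fubini's Theorem and the Dominated Convergence Theorem. \qed

\section{Limits of staircases as solutions of the Stefan problem}\label{se:3}

Put $a:=\Lambda_{0-}\wedge(\gamma/c)$, and note that $H(a)\ge c$. The next proposition provides the completed graph of our solution.

\begin{proposition}\label{prop:curve}
There exist $\sigma\in[0,\infty]$ and a continuous map $p=(\st,\lambda)\!:\RR_+\to\RR_+^2$ which is a curve on $[0,\xi)$, where $\xi:=\inf\{\theta:\lambda(\theta)=0\}$, and has the following properties.
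\begin{enumerate}[(a)]
\item For $\theta<\sigma$, one has $\st(\theta)=\theta$ and $\lambda(\theta)>\gamma/c$.
\item If $\sigma<\infty$, then $p(\sigma)=(\sigma,a)$, and on $[\sigma,\infty)$ the function $\st$ is non-decreasing, $\lambda$ is non-increasing, and $\st-\lambda$ increases at unit speed.
\item $D\ge0$ on $[0,\xi)$, and each $\theta\in[0,\xi)$ with $D(\theta)>0$ belongs to an open subinterval of $(\sigma,\xi)$ on which $\st$ is constant.
\end{enumerate}
\end{proposition}

We first build the part of the curve before $\sigma$.

\begin{lemma}\label{le:first}
There exist $\sigma\in[0,\infty]$ and a curve on $[0,\sigma]\cap\RR_+$ satisfying (a) above, with $D\equiv0$, and with $p(\sigma)=(\sigma,a)$ if $\sigma<\infty$.
\end{lemma}

\noindent\textbf{Proof.} If $a=\Lambda_{0-}$, take $\sigma=0$. Otherwise $a=\gamma/c<\Lambda_{0-}$. Set $\overline v:=V(\Lambda_{0-})+\int u_0\,\dd\nu$. For a constant $C'$ to be chosen, let $\cK$ consist of the functions $v\!:\RR_+\to[V(a),\overline v]$ with
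\[
v(0)=V(\Lambda_{0-}),\qquad|v(t)-v(s)|\le C'\sqrt{t-s}\quad\text{for}\;\;0\le t-s\le1.
\]
This set is non-empty, convex, and compact for locally uniform convergence. For $v\in\cK$, let $\cE_v$ be the energy along the curve $t\mapsto(t,V^{-1}(v(t)))$, and put
\[
\Phi(v):=V(a)\vee(\overline v-\cE_v).
\]
Along this curve, $H(\lambda)$ takes values in $[0,c]$, and so does $U$ by \eqref{maxprinciple}. Therefore, \eqref{increment}, \eqref{annulus} and Brownian scaling yield, for $0\le t-s\le1$,
\[
|\cE_v(t)-\cE_v(s)|\le c\,\E[m(A)]\le c\,(C'+C)\sqrt{t-s},
\]
with $C=C(d,\overline v)$. Choosing $C':=cC/(1-c)$, we see that $\Phi$ maps $\cK$ into $\cK$. Pointwise convergence in $\cK$ is locally uniform, so $\Phi$ is continuous by Proposition \ref{prop:stable}.

By the Schauder--Tychonoff Theorem, a continuous self-map of a non-empty compact convex subset of a Hausdorff locally convex space has a fixed point. Take the curve of a fixed point $v$ of $\Phi$, and let $\sigma:=\inf\{t:v(t)=V(a)\}>0$. On $[0,\sigma)$ we have $v=\overline v-\cE_v$, which says that $D=0$. If $\sigma<\infty$, then $D(\sigma)=0$ by continuity. \qed

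\medskip

\noindent\textbf{Proof of Proposition \ref{prop:curve}.} If $\sigma=\infty$ in Lemma \ref{le:first}, we are done. Otherwise, for each $n\ge1$ we continue the curve of that lemma by a staircase $p_n=(\st_n,\lambda_n)$. Suppose that $p_n$ has been defined up to $\theta_k:=\sigma+ka/n$, where $k\ge0$. On $[\theta_k,\theta_{k+1}]$,
\begin{itemize}
\item if $\lambda_n(\theta_k)>0$ and $D^n(\theta_k)>0$, keep $\st_n$ constant and decrease $\lambda_n$ at unit speed;
\item otherwise, keep $\lambda_n$ constant and increase $\st_n$ at unit speed.
\end{itemize}
Each $\lambda_n(\theta_k)$ is a multiple of $a/n$, so $\lambda_n\ge0$. The $p_n$ are $1$-Lipschitz on $[\sigma,\infty)$. Along a subsequence they converge locally uniformly to some $p$, which inherits (a) and (b). By Proposition \ref{prop:stable}, $D$ is continuous and $D^n\to D$ locally uniformly on $[0,\xi)$.

Let $\theta<\xi$ be such that $D(\theta)\ne0$. Then $\theta>\sigma$, and on a fixed neighborhood of $\theta$ we have, for all large $n$, that $\lambda_n>0$ and that $D^n$ has the sign of $D(\theta)$. By the rule above, near $\theta$ the function $\st$ is constant if $D(\theta)>0$, and the function $\lambda$ is constant if $D(\theta)<0$.

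It remains to exclude $D(\theta)<0$. We note that (a), (b), $H(a)\ge c$ and \eqref{maxprinciple} imply
\begin{equation}\label{Ubound}
U_\beta\le H(\lambda(\beta)),\quad\beta\in[\sigma,\xi).
\end{equation}
If $D(\theta)<0$, let $\beta\ge\sigma$ be the last zero of $D$ before $\theta$. Then $\lambda$ is locally constant on $(\beta,\theta]$, hence constant on $[\beta,\theta]$. Now \eqref{increment} and \eqref{Ubound} give $D(\theta)=\cE(\theta)-\cE(\beta)\ge0$, a contradiction. \qed

\medskip

We fix this $p$ from now on. The function $\st$ is continuous, non-decreasing and unbounded, so for each $t\ge0$ the set $\{\st=t\}$ is a non-empty compact interval $[\theta^-_t,\theta^+_t]$. Define
\[
\Lambda_t:=\lambda(\theta_t^+),\quad t\ge0.
\]
Since $\theta_s^+\to\theta_t^+$ as $s\downarrow t$ and $\theta_s^+\to\theta_t^-$ as $s\uparrow t$, the function $\Lambda$ is c\`adl\`ag with $\Lambda_{t-}=\lambda(\theta_t^-)$. The last identity holds at $t=0$ as well. The interval $[\theta^-_t,\theta^+_t]$ is the point $t$ for $t<\sigma$, and lies in $[\sigma,\infty)$ for $t\ge\sigma$. Consequently, $\Lambda_t\le\Lambda_{t-}$, and $p$ maps this interval onto $\{t\}\times[\Lambda_t,\Lambda_{t-}]$. As $\lambda$ vanishes exactly on $[\xi,\infty)$, we have $\theta_t^+<\xi$ if and only if $t<\zeta$, and $\theta_t^-<\xi$ if and only if $\Lambda_{t-}>0$. Finally, $\st$ is not constant on any open interval containing $\theta^+_t$ or $\theta^-_t$, so Proposition \ref{prop:curve}(c) shows that
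\begin{equation}\label{Dzero}
D(\theta_t^+)=0\;\;\text{if}\;\;t<\zeta,\qquad D(\theta_t^-)=0\;\;\text{if}\;\;\Lambda_{t-}>0.
\end{equation}

The first of these identities becomes \eqref{growth} once \eqref{U} is matched with \eqref{FK}.

\begin{proposition}\label{prop:solution}
Let $u$ be given by \eqref{FK}. If $t<\zeta$, then $u(t,\cdot)=U_{\theta_t^+}$ almost everywhere. If $\Lambda_{t-}>0$, then $u(t-,\cdot)$ exists and equals $U_{\theta_t^-}$ almost everywhere. In particular, Theorem \ref{thm}(i) holds.
\end{proposition}

\noindent\textbf{Proof.} Let $Z$ be the countable set of the values $\Lambda_{r-}$ at the jump times $r\ge0$ of $\Lambda$. We prove that $u(t,x)=U_{\theta_t^+}(x)$ for all $t<\zeta$ and $x\notin Z$. The assertion on $u(t-,\cdot)$ then follows for $t>0$ from Proposition \ref{prop:stable} with $p_n=p$, and it is clear for $t=0$.

For $x=\Lambda_t$, both sides equal $H(x)$, so let $x\ne\Lambda_t$. Take $\theta=\theta_t^+$, $|z|=x$, $R=|z+B|$ and
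\[
\tau':=\inf\big\{q\in[0,t]:\,R_q\in[\Lambda_{t-q},\Lambda_{(t-q)-}]\big\}.
\]
Then $\tau'\le t$ if and only if $\alpha^*\ge0$, and in that case $\tau'=t-\st(\alpha^*)$ and $R_{\tau'}=\lambda(\alpha^*)$. So we need to show that, almost surely, $\tau=\tau'$ if $\tau'\le t$, and $\tau>t$ otherwise.

By continuity, $|X_\alpha|-\lambda(\alpha)$ has the sign of $x-\Lambda_t$ for all $\alpha\in[0,\theta]$ with $\alpha>\alpha^*$. Hence, so do $R_q-\Lambda_{t-q}$ and $R_q-\Lambda_{(t-q)-}$ for all $q\in[0,t]$ with $q<\tau'$. This gives $\tau\ge\tau'$ if $\tau'\le t$. It gives $\tau>t$ otherwise, because $\Lambda=\Lambda_{0-}$ on $[-1,0)$ and $R$ is continuous.

Now let $q:=\tau'\le t$. If $x<\Lambda_t$, then $R_q\ge\Lambda_{t-q}$ shows that $\tau\le q$. If $x>\Lambda_t$, then $\tau\le q$ when $R_q=\Lambda_{t-q}$. The same is true when $R_q<\Lambda_{(t-q)-}$, for then $R_{q'}<\Lambda_{t-q'}$ for all $q'>q$ close to $q$. In the only remaining case, $R_{t-r}=\Lambda_{r-}$ at one of the countably many jump times $r\le t$. This event has probability zero, since $x\notin Z$ and $R$ has a density at positive times. \qed

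\section{Limits of staircases as physical solutions}\label{se:4}

If $\Lambda_{t-}=0$, then $t\ge\zeta$ and $y_t=\infty$, so there is nothing to prove. Throughout this section, we fix a $t$ with $\rho:=\Lambda_{t-}>0$ and put
\[
\beta:=\theta_t^-,\qquad g(r):=\int_r^\rho\big(H-U_\beta-1\big)\,\dd\nu,\quad r\in[0,\rho].
\]
By Proposition \ref{prop:solution}, the definition \eqref{phys} reads $y_t=\inf\{y\in(0,\rho]:g(\rho-y)<0\}$.

\subsection{Upper bound on the jump sizes}\label{se:upper}

Part (ii) of Theorem \ref{thm} is the inequality $D\ge0$ on a vertical segment of the curve.

\begin{proposition}\label{prop:upper}
One has $\Lambda_{t-}-\Lambda_t\le y_t$.
\end{proposition}

\noindent\textbf{Proof.} For $r\in(\Lambda_t,\rho]$, pick $\theta\in[\beta,\theta_t^+]$ with $\lambda(\theta)=r$. Then $\theta<\xi$, and $X_\alpha=z$ for $\alpha\in[\beta,\theta]$. So, in \eqref{increment} we have $A=\{r\le|z|\le\rho\}$, and $\lambda(\alpha^*)=|z|$ on $A$. Together with \eqref{Dzero}, this gives $g(r)=D(\theta)-D(\beta)=D(\theta)\ge0$. \qed

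\subsection{Lower bound on the jump sizes}\label{se:lower}

The following proposition yields part (iii) and finishes the proof of Theorem \ref{thm}. We do not assume that $t$ is a jump time.

\begin{proposition}\label{prop:lower}
If $t<\zeta$, then $\Lambda_{t-}-\Lambda_t\ge y_t$.
\end{proposition}

The reason is that a jump which stops too early forces the radius to drop by more than $\sqrt\delta$ over many consecutive time intervals of length $\delta$.

\begin{lemma}\label{le:fast}
Let $t\in[\sigma,\zeta)$, and suppose that $g\ge0$ on $[b,\rho]$ for some $b\in(0,\Lambda_t)$. Then there are $h_0,M\in(0,\infty)$ such that
\[
\Lambda_{t+h-\delta}-\Lambda_{t+h}>\sqrt\delta\quad\text{whenever}\quad0<\delta\le h\le h_0\;\;\text{and}\;\;\sqrt\delta>Mh.
\]
\end{lemma}

\noindent\textbf{Proof.} Let $\eta:=(\Lambda_t-b)/2$, and choose $h_0\in(0,b^2]$ with $\Lambda_{t+h_0}\ge b+\eta$. Fix $0<\delta\le h\le h_0$ and take $\theta:=\theta^+_{t+h}$, so that $b+\eta\le\lambda\le\rho$ on $[\beta,\theta]$ and $X_\beta=z+B_h$. Below, $C$ denotes constants that do not depend on $h$ and $\delta$. Set
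\[
\varphi(y):=H\big((|y|\vee b)\wedge\rho\big),\qquad f(y):=\varphi(y)-U_\beta(|y|),\quad y\in\RR^d.
\]
We have $f\ge0$ by \eqref{Ubound}, and $H(\lambda(\alpha^*))=\varphi(X_{\alpha^*})$ on $A$. Since $D(\beta)=D(\theta)=0$, the identity \eqref{increment} becomes
\begin{equation}\label{split}
V(\rho)-V(\Lambda_{t+h})=\E\bigg[\int_A\big(\varphi(X_{\alpha^*})-\varphi(X_\beta)\big)\,m(\dd z)\bigg]+\E\bigg[\int_Af(X_\beta)\,m(\dd z)\bigg]=:I_1+I_2.
\end{equation}

\smallskip

\noindent\textbf{Step 1.} We claim that $|I_1|\le Ch$. Let $\kappa$ be the first time $q$ at which $(t+h-q,|z+B_q|)$ belongs to the compact set $p([\beta,\theta])$, capped at $h$. It is a stopping time, with $z+B_\kappa=X_{\alpha^*}$ for $z\in A$ and $\kappa=h$ for $z\notin A$. The function $\varphi$ is Lipschitz, smooth on the closed annulus $\{b\le|y|\le\rho\}$ and locally constant outside of it, so its distributional Laplacian is a finite signed measure. Its mollifications $\varphi_k$ thus converge to $\varphi$ uniformly and satisfy $\sup_k\int|\Delta\varphi_k|\,\dd m<\infty$. By It\^o's formula,
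\[
\int_{\RR^d}\big|\E\big[\varphi_k(z+B_\kappa)-\varphi_k(z+B_h)\big]\big|\,m(\dd z)\le\frac12\int_0^h\E\bigg[\int_{\RR^d}|\Delta\varphi_k(z+B_q)|\,m(\dd z)\bigg]\dd q\le Ch.
\]
This is the claim with $\varphi_k$ in place of $\varphi$. As $\E[m(A)]<\infty$, we can let $k\to\infty$.

\medskip

\noindent\textbf{Step 2.} To bound $I_2$, consider the random convex set
\[
K:=\bigcap_{\alpha\in[\beta,\theta]}\cB\big(B_h-B_{t+h-\st(\alpha)},\,\lambda(\alpha)\big)\subset\cB(0,\rho).
\]
We have $X_\beta\in K$ if and only if $|X_\alpha|<\lambda(\alpha)$ for all $\alpha\in[\beta,\theta]$. By the Intermediate Value Theorem, $X_\beta\in\cB(0,\rho)\setminus K$ therefore implies $z\in A$. Since $f\ge0$,
\[
I_2\ge\E\bigg[\int_{\cB(0,\rho)\setminus K}f\,\dd m\bigg].
\]
On the event $G:=\{\max_{q\in[0,h]}|B_h-B_q|\le\eta\}$, the set $K$ contains $\cB(0,b)$. By convexity, each ray from the origin then meets $\cB(0,\rho)\setminus K$ in a segment, possibly empty, running from some radius $r\in[b,\rho]$ to the radius $\rho$. Using polar coordinates and $g(r)\ge0$ on each ray, we find that the last integral is at least $V(\rho)-m(K)$ on $G$. Moreover, $\PP(G^c)\le dh/\eta^2$ by Doob's inequality for the time-reversed Brownian motion. Hence, $I_2\ge V(\rho)-\E[m(K)]-Ch$. Inserting this and Step 1 into \eqref{split}, we get
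\begin{equation}\label{deficit}
V(\Lambda_{t+h})-\E[m(K)]\le Ch.
\end{equation}

\smallskip

\noindent\textbf{Step 3.} Suppose that $\Lambda_{t+h-\delta}-\Lambda_{t+h}\le\sqrt\delta$. Keeping only $\alpha=\theta$ and $\alpha=\theta^+_{t+h-\delta}$ in the definition of $K$, and translating by $-B_h$, we see that
\[
V(\Lambda_{t+h})-m(K)\ge m\big(\cB(0,\Lambda_{t+h})\setminus\cB(-B_\delta,\Lambda_{t+h}+\sqrt\delta)\big).
\]
If $|B_\delta|\ge2\sqrt\delta$, the set on the right contains all $z$ with
\[
\Lambda_{t+h}-\tfrac12\sqrt\delta\le|z|<\Lambda_{t+h}\quad\text{and}\quad z\cdot B_\delta\ge\tfrac34|z||B_\delta|,
\]
because these satisfy $|z+B_\delta|\ge|z|+\frac34|B_\delta|\ge\Lambda_{t+h}+\sqrt\delta$. Such $z$ fill a fixed positive fraction of a shell whose measure is at least $(b/2)^{d-1}\sqrt\delta/2$. Also, $\PP(|B_\delta|\ge2\sqrt\delta)=\PP(|B_1|\ge2)>0$. Thus, \eqref{deficit} yields $\sqrt\delta\le Mh$ with a constant $M$ independent of $h$ and $\delta$, which is the lemma. \qed

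\medskip

\noindent\textbf{Proof of Proposition \ref{prop:lower}.} If $t<\sigma$, then $H<1$ near $\rho$ by Proposition \ref{prop:curve}(a). Since $U_\beta\ge0$, we get $g(\rho-y)<0$ for all small $y>0$, and $y_t=0$.

Let $t\in[\sigma,\zeta)$, and assume that $\rho-\Lambda_t<y_t$. Pick $b\in(0,\Lambda_t)$ with $\rho-b<y_t$. Then $g\ge0$ on $[b,\rho]$, so Lemma \ref{le:fast} applies. For a large integer $N$, take $\delta:=(2MN)^{-2}$. Each of the values $h=\delta,2\delta,\ldots,N\delta$ satisfies $h\le1/(4M^2N)\le h_0$ and $Mh\le\sqrt\delta/2$. Adding the $N$ inequalities supplied by the lemma, we obtain
\[
\Lambda_t-\Lambda_{t+1/(4M^2N)}>N\sqrt\delta=\frac1{2M}.
\]
As $N\to\infty$, this contradicts the right-continuity of $\Lambda$. \qed

\bigskip

\begin{thebibliography}{ABPR11}
\bibitem[Luc90]{Luc}
S.~Luckhaus, \emph{Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature}, European J. Appl. Math. \textbf{1} (1990), 101--111.
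\end{thebibliography}

\end{document}
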